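\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
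\DeclareMathOperator{\dist}{dist}

\title{Schr\"odinger groups and the Kreiss condition on non-self-adjoint graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laplacians $H$ with arbitrary linear coupling conditions are considered on finite metric graphs. Hussein has characterized the conditions for which the heat and the wave equation are well-posed and, on star graphs, those for which $H$ is similar to a self-adjoint operator. Here the Schr\"odinger equation is settled on every finite metric graph. It is well-posed if and only if the boundary conditions are quasi-sectorial and an explicit matrix function is bounded, and this depends on the edge lengths only through their rational relations. Moreover, $H$ is similar to a self-adjoint operator if and only if its resolvent is $O(1/|\Im z|)$. Both results come from an analogue of the Kreiss matrix theorem: for every $\omega\in\IR$, the Hille--Yosida estimate for the first power of the resolvent already implies $\norm{e^{-itH}}\le Ce^{\omega t}$.
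\end{abstract}

\maketitle

\section{Introduction}

A Laplacian $H=-\Delta(A,B)$ on a finite metric graph acts as $-d^2/dx^2$ on each edge, and the edges are coupled by linear conditions $A\underline\psi+B\underline\psi'=0$ on the boundary values. If $H$ is self-adjoint, then the heat, wave and Schr\"odinger equations for $H$ are all well-posed. For non-self-adjoint conditions each of them may be ill-posed, and one would like to decide this from the matrices $A,B$ and the edge lengths.

\subsection{Known characterizations}
Hussein \cite[Theorem 4.1]{Hus} showed that $-H$ generates a $C_0$-semigroup, an analytic semigroup or a cosine function in $L^2$ exactly for the \emph{quasi-sectorial} boundary conditions. These are the conditions whose Cayley transform $\fS(k)=-(A+ikB)^{-1}(A-ikB)$ has a limit $S$ as $k\to\infty$. A sufficient condition for generation in $L^p$, which allows variable coefficients, is due to Engel and Kramar Fijav\v{z} \cite{EK}.

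Much less is known for the Schr\"odinger equation. On star graphs, the Laplacians which are similar to self-adjoint operators, that is, for which $iH$ generates a bounded group, are characterized in \cite[Theorem 5.1]{Hus}. This extends results on point interactions \cite{Mos,GK}, and it relies on a reflection principle from \cite{HKS} which fails in the presence of internal edges. For such graphs particular models have been treated, see e.g.\ \cite{KSZ} and \cite[Subsection 5.1]{Hus}, but no characterization of group generation or of similarity seems to be available. Both are given here, with no restriction on the graph or on the boundary conditions.

\subsection{Well-posedness of the Schr\"odinger equation}
Let $T(k)$ be the matrix which exchanges the two endpoints of each internal edge of length $a_j$ and multiplies by $e^{ika_j}$. Let $Y(\eta)$ multiply by $1$ at the endpoints of external edges and by $\sqrt{1-e^{-\eta}}$ at the endpoints of internal edges. The main result, Theorem~\ref{thm:group}, states that $iH$ generates a $C_0$-group if and only if the boundary conditions are quasi-sectorial and
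\begin{equation}\tag{K}\label{K}
\sup_{\Im k>0}\big\|Y(\Im k)\,(S-T(k))^{-1}\,Y(\Im k)\big\|<\infty .
\end{equation}
Here and below, a bound on an inverse includes its existence. The Robin part of the boundary conditions plays no role in \eqref{K}, and well-posedness in one time direction implies well-posedness in both. Theorem~\ref{thm:similar} gives the corresponding criterion for similarity to a self-adjoint operator.

\subsection{A Kreiss theorem on graphs}
For matrices of a fixed size, the estimate $\norm{(\mu-G)^{-1}}\le C/\Re\mu$ implies that $e^{tG}$ is bounded, see \cite{LT}. On Hilbert spaces this is false \cite{EZ}, and one needs square integral estimates of the resolvent instead \cite{Gom,SF,Nab}. Linear resolvent growth does imply similarity to a normal operator for contractions with finite defect indices whose spectrum is not the whole disc \cite{BN}. However, it does not do so for general rank one perturbations of unitary operators \cite{NT}, and the Laplacians considered here need not be dissipative.

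Theorem~\ref{thm:kreiss} shows that the Kreiss theorem nevertheless holds on every finite metric graph. The reason is that, locally and uniformly in the energy, the matrix coefficients of the resolvent are comparable to rational functions of bounded degree. For such functions pointwise bounds imply square integral bounds. The proof also yields the Riesz basis with parentheses on compact graphs which is conjectured in \cite[Remark 3.16]{Hus}.

\subsection{The role of the geometry}
One might hope to replace \eqref{K} by a condition of linear algebra, such as quasi-sectoriality. This is possible for commensurate edge lengths (Corollary~\ref{cor:equi}), and also if well-posedness is required in every geometry (Corollary~\ref{cor:universal}). In general \eqref{K} is a semialgebraic condition determined by $S$ and the rational relations between the lengths (Theorem~\ref{thm:lengths}), and deciding it is NP-hard (Example~\ref{ex:mu}). Similarity to a self-adjoint operator can even depend on Diophantine properties of the lengths (Example~\ref{ex:arith}).

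\subsection{Structure and outline}
Section~\ref{sec:lap} fixes the notation and provides the resolvent formula. Quasi-sectorial boundary conditions are discussed in Section~\ref{sec:bc}. The Kreiss theorem is proved in Section~\ref{sec:semi}, and it is applied to groups and to similarity in Section~\ref{sec:group}.

\section{Laplacians on finite metric graphs}\label{sec:lap}

\subsection{Graphs and boundary conditions}
The notation follows \cite{HKS,Hus}. A finite metric graph $\cG$ has finitely many external edges $e\in\cE$, which are copies of $[0,\infty)$, and finitely many internal edges $j\in\cI$, which are intervals $[0,a_j]$. One writes $a=(a_j)_{j\in\cI}$. The graph is \emph{compact} if $\cE=\emptyset$, and it is a \emph{star graph} if $\cI=\emptyset$. The spaces $L^2(\cG)$ and $H^2(\cG)$ are defined edgewise. Boundary values lie in
\[
\cK=\cK_\cE\oplus\cK_\cI^-\oplus\cK_\cI^+=\IC^d,\qquad d=|\cE|+2|\cI|,
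\]
namely $\underline\psi=(\psi_e(0),\psi_j(0),\psi_j(a_j))$ and $\underline\psi'=(\psi_e'(0),\psi_j'(0),-\psi_j'(a_j))$.

Unless exactly $d$ independent linear conditions are imposed on these values, the spectrum is all of $\IC$, see \cite[Proposition 4.2]{HKS}, and none of the properties studied below can hold. So let $A,B\in\IC^{d\times d}$ with $\operatorname{Rank}(A,B)=d$, and let $H=-\Delta(A,B)$ be the closed, densely defined operator
\[
H\psi=-\psi'',\qquad \operatorname{Dom}H=\{\psi\in H^2(\cG)\colon A\underline\psi+B\underline\psi'=0\}.
\]
One sets $R(z)=(H-z)^{-1}$. Complex conjugation transforms $iH$ into $-i\overline H$, where $\overline H=-\Delta(\overline A,\overline B)$.

Throughout, $z=k^2$ and $k=\xi+i\eta$, with $\eta>0$ unless stated otherwise. The constants in $\lesssim$ and $\simeq$ may depend on $\cG$, $A$, $B$ and the constants in the hypotheses, but not on spectral parameters or on the functions to which operators are applied.

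\subsection{The resolvent}
For $\zeta\in\IC^{\cI}$, regarded as a diagonal matrix, set
\[
T[\zeta]=\begin{bmatrix}0&0&0\\0&0&\zeta\\0&\zeta&0\end{bmatrix},\qquad T(k)=T[e^{ika}],\qquad Y(\eta)=1_{\cK_\cE}\oplus\sqrt{1-e^{-\eta}}\;1_{\cK_\cI^-\oplus\cK_\cI^+}.
\]
For $\alpha\in\cK$ let $\Phi(k)\alpha$ be the function which equals $\alpha_ee^{ikx}$ on $e\in\cE$ and $\alpha_j^-e^{ikx}+\alpha_j^+e^{ik(a_j-x)}$ on $j\in\cI$. Its transpose is $\Psi(k)=\Phi(-\overline k)^*$. Let $R_0(k)$ be the edgewise integral operator with kernel $\frac{i}{2k}e^{ik|x-y|}$.

The solutions of $-u''-k^2u=f$ in $H^2(\cG)$ are $u=R_0f+\frac{i}{2k}\Phi\alpha$ with $\alpha\in\cK$. With $\beta=T\alpha+\Psi f$, their boundary values are $\underline u=\frac{i}{2k}(\alpha+\beta)$ and $\underline u'=\frac i{2k}ik(\alpha-\beta)$. Hence $k^2$ is in the resolvent set if and only if
\[
Z(k)=(A+ikB)+(A-ikB)T(k)
\]
is invertible, and then
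\begin{equation}\label{res}
R(k^2)=R_0(k)+\frac{i}{2k}\Phi(k)M(k)\Psi(k),\qquad M(k)=-Z(k)^{-1}(A-ikB).
\end{equation}
This is the known formula \cite[Proposition 4.7]{HKS}, written so that no regularity of $A,B$ is needed. On compact graphs it is valid for all $k\ne0$.

The operator $R_0(k)$ is a compression of the resolvent of the self-adjoint Laplacian on a union of lines. By the spectral theorem,
\begin{equation}\label{free}
\norm{R_0(k)}\le\frac1{\dist(k^2,[0,\infty))},\qquad
\varepsilon\int_\IR\norm{R_0(k)f}^2d\lambda\le\pi\norm f^2\quad(k^2=\lambda+i\varepsilon,\ \varepsilon>0).
\end{equation}
For $g\in L^2(0,\infty)$ let $\hat g(k)=\int_0^\infty e^{ikx}g(x)\,dx$. The difference of the Neumann and Dirichlet resolvents on the half-line maps $g$ to $\frac ik\hat g(k)e^{ikx}$. As in the proof of \cite[Theorem 5.1]{Hus}, the spectral theorem therefore gives
\begin{equation}\label{DN}
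\varepsilon\int_\IR\frac{|\hat g(k)|^2}{|k|^2\eta}\,d\lambda\le8\pi\norm g^2\qquad(k^2=\lambda+i\varepsilon,\ \varepsilon>0).
\end{equation}

\subsection{Even and odd boundary values}
Let $(v_p)$ be the real orthonormal basis of $\cK$ which consists of the unit vectors of $\cK_\cE$ and, for each internal edge, the normalized sum and difference of the unit vectors at its two endpoints. Accordingly, an index $p$ is called \emph{external}, \emph{even} or \emph{odd}; the last two types are \emph{internal}. Matrix entries refer to this basis.

The functions $\Phi(k)v_p$ are pairwise orthogonal. Their norms $w_p=w_p(k)$ satisfy
\[
w_p^2=\frac1{2\eta}\quad\text{(external)},\qquad
w_p^2=e^{-a_j\eta}\Big(\frac{\sinh a_j\eta}{\eta}\pm\frac{\sin a_j\xi}{\xi}\Big)\quad\text{(even, odd)}.
\]
With $W(k)=\operatorname{diag}(w_p)$, formula \eqref{res} gives
\begin{equation}\label{norm}
\norm{R(k^2)-R_0(k)}=\frac1{2|k|}\norm{W(k)M(k)W(k)}.
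\end{equation}
For each fixed $c>0$ one has, entry by entry,
\begin{equation}\label{weights}
W(k)\lesssim\eta^{-1/2}Y(\eta)\quad\text{for all }k,\qquad W(k)\simeq\eta^{-1/2}Y(\eta)\quad\text{for }|k|\ge c.
\end{equation}
For $|k|\le1$ one has $w_p\simeq1$ if $p$ is even and $w_p\simeq|k|$ if $p$ is odd. Finally,
\[
(\Psi(k)f)_q=\hat g_q(k),\qquad\norm{g_q}\le\sqrt2\norm f,\qquad|\hat g_q(k)|\le w_q\norm f .
\]
Here $g_q=f_e$ for external $q$, while for internal $q$ it is $2^{-1/2}(f_j(x)\pm f_j(a_j-x))$ extended by zero.

\section{Boundary conditions and Cayley transforms}\label{sec:bc}

\begin{definition}[Quasi-sectorial boundary conditions, cf.\ \cite{Hus}]
The boundary conditions are \emph{quasi-sectorial} if $A+ikB$ is invertible for some $k$ and the rational function $\fS(k)=-(A+ikB)^{-1}(A-ikB)$ is bounded at infinity. In this case $S=\lim_{k\to\infty}\fS(k)$.
\end{definition}

By \cite[Definition 3.5 and Lemma 3.7]{Hus}, these are the conditions which are equivalent to
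\begin{equation}\label{PL}
A=P+L,\qquad B=1-P,\qquad P^2=P,\qquad L=(1-P)L(1-P),
\end{equation}
where the projection $P$ need not be orthogonal. Then $S=1-2P$ and $S^2=1$. The \emph{principal part} of $H$ is the operator $H_\infty=-\Delta(P,1-P)$ obtained by deleting $L$. Its Cayley transform is constant and equal to $S$, and it is self-adjoint if $S=S^*$.

For large $|k|$ one has $Z(k)=(A-ikB)(T(k)-\fS(-k))$, and hence
\begin{equation}\label{Minv}
M(k)=(\fS(-k)-T(k))^{-1},\qquad\fS(-k)=S+O(1/|k|).
\end{equation}
In particular $M$ is bounded on some half-plane $\eta\ge\eta_0$. For $H_\infty$ one has $M(k)=(S-T(k))^{-1}$ for all $k$ with $\eta>0$.

\begin{lemma}[Resolvent decay forces quasi-sectoriality]\label{lem:qs}
If $\norm{R(k^2)}\lesssim|k|^{-2}$ for all large $k$ on a ray $\arg k=\theta\in(0,\pi)$, then the boundary conditions are quasi-sectorial.
\end{lemma}

\begin{proof}
Along the ray $\norm{R_0}\lesssim|k|^{-2}$ and $w_p^2\simeq1/|k|$, so $M$ is bounded by \eqref{norm}. Since $T(k)\to0$, the matrix $\tilde S=M(1+TM)^{-1}$ exists and is bounded for large $k$. The identity $ZM=-(A-ikB)$ becomes $(A+ikB)\tilde S=-(A-ikB)$. Thus the range of $A+ikB$ contains that of $A-ikB$, hence those of $A$ and $B$, and so it is all of $\cK$. Consequently $\fS=\tilde S$ on the ray. A rational function which is bounded along a ray is bounded at infinity.
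\end{proof}

\section{Semigroup generation}\label{sec:semi}

\begin{theorem}[Kreiss theorem on finite metric graphs]\label{thm:kreiss}
Let $H=-\Delta(A,B)$ be a Laplacian on a finite metric graph, and let $\omega\in\IR$. Then $-iH$ generates a $C_0$-semigroup with $\sup_{t\ge0}e^{-\omega t}\norm{e^{-itH}}<\infty$ if and only if there is a constant $C$ such that
\begin{equation}\label{kreiss}
\norm{R(z)}\le\frac{C}{\Im z-\omega}\qquad\text{for all }\Im z>\omega .
\end{equation}
\end{theorem}

The proof is completed in Subsection~\ref{sub:proofkreiss}.

\subsection{Rational functions and exponential polynomials}
The first lemma converts pointwise bounds into integral bounds. Its proof uses the decomposition into regions on which a polynomial is comparable to a monomial, which is familiar from harmonic analysis, cf.\ \cite{CRW}. For related norm inequalities for rational functions on the disc see \cite{BZ}.

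\begin{lemma}[Square integrals of rational functions]\label{lem:rat}
Let $h$ be a rational function with at most $N$ zeros and poles in $\IC$, counted with multiplicity. Let $I\subset\IC$ be a compact horizontal segment of length $\ell$. Then
\[
\int_I|h(z)|^2|dz|\le C_N\sup\{s\,|h(z+is)|^2\colon z\in I,\ 0<s\le\ell\}.
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $N$. Let $z_0$ be an endpoint of $I$, let $z_1,\dots,z_n$ be the zeros and poles of $h$, and put $\rho(z)=\min_{0\le j\le n}|z-z_j|$. Then $\rho\le\ell$ on $I$. The finitely many points with $\rho=0$ are ignored. Moving $z$ by $i\rho(z)/2$ changes each $|z-z_j|$ by a factor in $[\frac12,\frac32]$, so $|h(z+i\rho(z)/2)|\ge2^{-N}|h(z)|$. It is therefore enough to show that
\[
\int_I|h|^2\lesssim\sup_I\rho|h|^2.
\]

On the part of $I$ where $\rho(z)=|z-z_j|$, the triangle inequality shows that $|z-z_l|$ and $\max\{\rho(z),|z_l-z_j|\}$ agree up to a factor $2$ for every $l$. Subdivide this part according to the position of $\rho(z)$ among the numbers $|z_l-z_j|$. In this way $I$ is covered by at most $(N+2)^2$ sets $E$, on each of which $|h|\simeq c_E\rho^{\nu}$ with a constant $c_E$ and an integer $\nu=\nu_E$, $|\nu|\le N$.

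The subset of $E$ where $2^m\le\rho<2^{m+1}$ has length at most $2^{m+2}$. Hence it contributes $\lesssim c_E^22^{m(2\nu+1)}$ to the integral. Since $2\nu+1$ is a non-zero integer, the sum over those $m$ for which this subset is non-empty is at most twice the supremum of its terms. This supremum is $\lesssim\sup_E\rho|h|^2$.
\end{proof}

Let $V$ be the span of the functions $k^me^{ik\langle\nu,a\rangle}$ with $0\le m\le d$ and $\nu\in\{0,1,2\}^\cI$. It is finite-dimensional and invariant under complex translations. By Cramer's rule, $\det Z$ and all the products $M_{pq}\det Z$ belong to $V$. Open discs are denoted by $D(k_0,r)$.

\begin{lemma}[Local comparison with polynomials]\label{lem:poly}
For each $\varrho>0$ there are $N$ and $C$ with the following property. For every $u\in V\setminus\{0\}$ and every $k_0\in\IC$ there is a polynomial $\pi_u$ of degree at most $N$, with all its zeros in $D(k_0,2\varrho)$, such that $C^{-1}|\pi_u|\le|u|\le C|\pi_u|$ on $\overline{D(k_0,\varrho)}$.
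\end{lemma}

\begin{proof}
By translation invariance and homogeneity, one may assume that $k_0=0$ and that $u$ lies in the unit sphere of $V$. By compactness it suffices to treat $u$ near a fixed $u_0\ne0$. Choose $t\in(\varrho,2\varrho)$ such that $u_0$ has no zeros in a closed annulus around the circle $|k|=t$. For $u$ near $u_0$ one has $|u|\simeq1$ on this annulus, and by Rouch\'e's theorem the number of zeros in $D(0,t)$ is constant. Let $\pi_u$ be the monic polynomial with these zeros. Then $u/\pi_u$ has no zeros in the disc, and $|u/\pi_u|\simeq1$ on its boundary. Apply the maximum principle to $u/\pi_u$ and to its reciprocal.
\end{proof}

\subsection{Resolvent estimates along lines}
Carleson's embedding theorem \cite[Chapter II]{Gar} is used in the following form. Let $\mu$ be a positive measure on a half-plane such that $\mu(Q)\le C\ell$ for every square $Q$ of side $\ell$ standing on the boundary line. Then $\int|F|^2d\mu\le cC\norm F^2$ for all $F$ in the Hardy space of this half-plane, where $c$ is an absolute constant. By Plancherel's theorem, the Hardy norm of $\hat g_q$ is $\lesssim\norm f$ on $\Im k>0$. If $q$ is internal, the same holds on each fixed half-plane $\Im k>-b$.

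\begin{proposition}[Square integral estimate]\label{prop:square}
Let \eqref{kreiss} hold for some $\omega\ge0$. Then for all $\varepsilon>\omega$ and $f\in L^2(\cG)$,
\[
(\varepsilon-\omega)\int_\IR\big(\norm{R(\lambda+i\varepsilon)f}^2+\norm{R(\lambda+i\varepsilon)^*f}^2\big)\,d\lambda\lesssim\norm f^2 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:qs} with $\theta=\pi/4$, the boundary conditions are quasi-sectorial. So $M$ is bounded for $\eta\ge\eta_0$, with some $\eta_0\ge1$. Fix indices $p,q$ and put $m(k)=M_{pq}(k)/k$. By \eqref{free}, \eqref{norm} and \eqref{kreiss},
\begin{equation}\label{point}
w_p(k)\,w_q(k)\,|m(k)|\lesssim\frac1{\Im k^2-\omega}\qquad\text{for }\Im k^2>\omega .
\end{equation}
Put $\delta=\varepsilon-\omega$, so that $0<\delta\le\varepsilon$, and let $k^2=\lambda+i\varepsilon$ with $k$ in the first quadrant. In view of \eqref{res} and \eqref{free}, the estimate for $R$ follows from
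\begin{equation}\label{goal}
\delta\int_\IR F^2\,d\lambda\lesssim\norm f^2,\qquad F=w_p(k)\,|m(k)|\,|\hat g_q(k)| .
\end{equation}
Up to complex conjugation, $R^*$ is given by \eqref{res} with $M$ replaced by its transpose. The argument below applies equally to $M_{qp}$ in place of $M_{pq}$, so it also covers $R^*$. One may assume that $m\not\equiv0$. The integral is split into three parts.

\emph{Step 1: $\eta\ge\eta_0$.} Here $F\lesssim|\hat g_q|/(|k|\sqrt\eta)$, and \eqref{DN} applies.

\emph{Step 2: $|k|\le k_1$, for a suitable fixed $k_1\in(0,1)$.} If $\omega>0$, choose $k_1^2\le\omega$; then this part is empty. Let $\omega=0$. Let $n_e$ and $n_o$ be the numbers of external and of odd entries of the pair $(p,q)$. The function $\tilde m=k^{n_o}m$ is meromorphic, and
\[
w_pw_q|m|\simeq\eta^{-n_e/2}|\tilde m|\qquad\text{for }|k|\le1.
\]
On the ray $\arg k=\pi/4$, \eqref{point} gives $|\tilde m|\lesssim|k|^{n_e/2-2}$. The order of a pole is an integer. Hence, for $k_1$ small and $0<|k|\le k_1$, one has $|\tilde m|\lesssim|k|^{-2}$ if $n_e=0$ and $|\tilde m|\lesssim|k|^{-1}$ if $n_e\ge1$. There are three cases.
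\begin{itemize}
\item If $p$ and $q$ are internal, then $F\lesssim\norm f/|z|$, and $\varepsilon\int|z|^{-2}d\lambda=\pi$.
\item If $q$ is external, then $F\lesssim|\hat g_q|/(|k|\sqrt\eta)$, and \eqref{DN} applies.
\item If only $p$ is external, then $F\lesssim\norm f/(|k|\sqrt\eta)$. Now \eqref{DN} applies with $g(x)=e^{-x}$, for which $|\hat g(k)|\ge\frac12$.
\end{itemize}

\emph{Step 3: $|k|>k_1$ and $\eta<\eta_0$.} Let $\Gamma$ be this part of the hyperbola $\Im k^2=\varepsilon$, and let $\mu$ be the measure $\delta w_p^2|m|^2d\lambda$ carried by $\Gamma$. Put $r_0=k_1/36$. The claim is that, for $k_0\in\Gamma$ and $0<r\le r_0$,
\begin{equation}\label{disc}
\mu(D(k_0,r))\lesssim\begin{cases}\Im k_0+r,&q\text{ external},\\1,&q\text{ internal}.\end{cases}
\end{equation}

Squaring maps $\Gamma\cap D(k_0,r)$ into the segment $I=\{k_0^2+t\colon t\in\IR,\ |t|\le3r|k_0|\}$. Let $0\le s\le6r|k_0|$, and let $k'$ be a point of the first quadrant with $k'^2\in I+is$. Since $|k'+k_0|\ge|k_0|$, one has
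\[
|k'-k_0|\le9r\le k_1/4.
\]

Apply Lemma~\ref{lem:poly} with $\varrho=k_1/4$ to $\det Z$ and to $M_{pq}\det Z$. For $|k-k_0|\le k_1/4$ and $|\kappa-k_0|<k_1/2$ one has $|k|\simeq|k_0|$ and $|k-\kappa|\simeq|k^2-\kappa^2|/|k_0|$. Hence $|m(k)|\simeq|h(k^2)|$ for $|k-k_0|\le k_1/4$, where $h$ is rational. The number of its zeros and poles and the implied constants are bounded independently of $k_0$.

Next, if $k^2\in I$ and $k'^2\in I+is$ as above, then
\begin{equation}\label{ratio}
w_p(k)^2\lesssim\frac{\delta+s}{\delta}\,w_p(k')^2 .
\end{equation}
For internal $p$ both weights are $\simeq1$ by \eqref{weights}. For external $p$ their ratio is $\Im k'/\Im k$. If $\Im k_0\ge|k_0|/\sqrt2$, this ratio is $\simeq1$. Otherwise $\Re k\simeq\Re k'$, and then the ratio is $\simeq(\varepsilon+s)/\varepsilon\le(\delta+s)/\delta$.

Now use Lemma~\ref{lem:rat}, then \eqref{ratio}, and then \eqref{point} at $k'$, where $\Im k'^2-\omega=\delta+s$. With suprema over all $s>0$ and $k'$ as above, this gives
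\[
\mu(D(k_0,r))\lesssim\delta\,\sup_{k^2\in I}w_p(k)^2\cdot\sup s|m(k')|^2
\lesssim\sup s(\delta+s)\,w_p(k')^2|m(k')|^2
\lesssim\sup w_q(k')^{-2}.
\]
For external $q$ one has $w_q(k')^{-2}=2\Im k'\le2(\Im k_0+9r)$, and for internal $q$ one has $w_q(k')\simeq1$. This proves \eqref{disc}.

Put $b=0$ for external $q$ and $b=1$ for internal $q$. Let $Q$ be a square of side $\ell$ standing on the line $\Im k=-b$. If $\ell\le r_0/2$ and $Q$ contains a point $k_0\in\Gamma$, then $b=0$, $\Im k_0\le\ell$ and $Q\subset D(k_0,2\ell)$. If $\ell>r_0/2$, then $Q\cap\Gamma$ is covered by $O(\ell)$ discs of radius $r_0$ centred on $\Gamma$, because $0<\eta<\eta_0$ on $\Gamma$. In both cases \eqref{disc} gives $\mu(Q)\lesssim\ell$, uniformly in $\varepsilon$. Carleson's theorem yields $\int|\hat g_q|^2d\mu\lesssim\norm f^2$, which is the remaining part of \eqref{goal}.
\end{proof}

\subsection{Spectra on compact graphs}
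Negative values of $\omega$ occur only on compact graphs, and there they are handled by the next result. For an orthogonal projection $P$ in \eqref{PL}, a Riesz basis of subspaces is obtained in \cite[Section 5]{HKS}. The proof below follows the classical contour method for Birkhoff-regular problems on an interval, cf.\ \cite{Shk}.

\begin{proposition}[Riesz basis with parentheses]\label{prop:riesz}
Let $\cE=\emptyset$, and let the boundary conditions be quasi-sectorial. Then there are mutually disjoint Riesz projections $E_n$ of $H$, of uniformly bounded rank, such that for all $f\in L^2(\cG)$
\[
f=\sum_nE_nf\qquad\text{and}\qquad\norm f^2\simeq\sum_n\norm{E_nf}^2 .
\]
\end{proposition}

\begin{proof}
As $\eta\to+\infty$ one has $T(k)\to0$, and as $\eta\to-\infty$ one has $T(k)^{-1}\to0$. By \eqref{Minv} there is thus an $\eta_0$ such that $Z$ is invertible and $M$ is bounded for $|\eta|\ge\eta_0$. One can also arrange that $u(k)=\det(S-T(k))$ satisfies $|u|\ge\frac12$ on the line $\eta=\eta_0$.

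Apply Lemma~\ref{lem:poly} to $u\in V$, with centre $n\in\mathbb N$ and $\varrho=\eta_0+1$. The leading coefficient of $\pi_u$ has modulus $\gtrsim1$, since $|u(n+i\eta_0)|\ge\frac12$. Choose $\xi_n\in[n,n+\frac12]$ at distance at least $1/(4N+4)$ from the real parts of the zeros of $\pi_u$. Then $|u|\gtrsim1$ on the segment $\xi_n+i[-\eta_0,\eta_0]$. By \eqref{Minv}, $M$ is uniformly bounded on these segments for $n\ge n_0$, with some $n_0>\eta_0$.

For $n\ge n_0$ let $E_n$ be the Riesz projection for the eigenvalues $k^2$ with $k$ in the rectangle $Q_n=[\xi_n,\xi_{n+1}]+i[-\eta_0,\eta_0]$. Let $E_{n_0-1}$ belong to the remaining, finitely many eigenvalues. By Lemma~\ref{lem:poly}, $\det Z$ has a bounded number of zeros in $Q_n$, counted with multiplicity. These multiplicities bound the orders of the poles of $R$, and each eigenspace has dimension at most $d$. So the ranks are bounded.

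Since $kR_0(k)$ is entire, \eqref{res} gives $E_n=-\frac1{2\pi}\oint_{\partial Q_n}\Phi M\Psi\,dk$. Arc length on $\bigcup_n\partial Q_n$ satisfies Carleson's condition in the half-plane $\eta>-\eta_0-1$. Therefore
\begin{equation}\label{uncond}
\sum_{n\ge n_0}|\langle E_nf,g\rangle|\lesssim\sum_{n\ge n_0}\oint_{\partial Q_n}\norm{\Psi(k)f}\,\norm{\Psi(k)\overline g}\,|dk|\lesssim\norm f\,\norm g .
\end{equation}

Let $\gamma_n$ be the closed curve obtained by squaring the polygonal path through $\xi_n$, $\xi_n+i\xi_n$, $-\xi_n+i\xi_n$ and $-\xi_n$. For $\eta\ge-\eta_0$ the operators $kR_0$, $\Phi$ and $\Psi$ are uniformly bounded. Using \eqref{res} at $k$ or at $-k$, one finds $\norm{R(z)}\lesssim1/n$ on $\gamma_n$. For $f\in\operatorname{Dom}H$ it follows that
\[
\sum_{l<n}E_lf=-\frac1{2\pi i}\oint_{\gamma_n}R(z)f\,dz=f-\frac1{2\pi i}\oint_{\gamma_n}R(z)Hf\,\frac{dz}z\longrightarrow f .
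\]
By \eqref{uncond}, all finite sums $\sum\pm E_n$ are uniformly bounded, so the convergence extends to all $f$. Averaging over the signs gives the equivalence of norms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kreiss}}\label{sub:proofkreiss}
The necessity of \eqref{kreiss} follows by taking the Laplace transform of the semigroup.

For the converse let first $\omega\ge0$. The theorem of Gomilko \cite{Gom} and Shi and Feng \cite{SF} concerns a closed, densely defined operator $G$ in a Hilbert space with no spectrum in the open right half-plane. It states that $G$ generates a bounded $C_0$-semigroup if, for every $f$,
\[
\sup_{\delta>0}\ \delta\int_\IR\big(\norm{(\delta+it-G)^{-1}f}^2+\norm{(\delta+it-G^*)^{-1}f}^2\big)dt<\infty .
\]
For $G=-iH-\omega$ this hypothesis is Proposition~\ref{prop:square}.

Now let $\omega<0$. Then $\cE=\emptyset$, since otherwise Weyl sequences on an external edge show that $[0,\infty)\subset\sigma(H)$. Moreover, \eqref{kreiss} also holds with $0$ in place of $\omega$. So the semigroup exists, the boundary conditions are quasi-sectorial, and Proposition~\ref{prop:riesz} applies. The Kreiss matrix theorem, see \cite{LT}, states that on an $N$-dimensional Hilbert space the estimate $\norm{(\mu-G)^{-1}}\le C/\Re\mu$ for $\Re\mu>0$ implies $\norm{e^{tG}}\le c_NC$ for $t\ge0$. Apply it to the restrictions of $-iH-\omega$ to the spaces $\Ran E_n$. This gives
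\[
\norm{e^{-itH}f}^2\simeq\sum_n\norm{e^{-itH}E_nf}^2\lesssim e^{2\omega t}\sum_n\norm{E_nf}^2\simeq e^{2\omega t}\norm f^2 .\qed
\]

\section{Group generation and similarity to self-adjoint operators}\label{sec:group}

Well-posedness of the Schr\"odinger equation $i\partial_t\psi=H\psi$ means in the following that $iH$ generates a $C_0$-group in $L^2(\cG)$.

\begin{theorem}[Characterization of generators of $C_0$-groups]\label{thm:group}
For a Laplacian $H=-\Delta(A,B)$ on a finite metric graph the following are equivalent.
\begin{enumerate}[(a)]
\item At least one of $iH$ and $-iH$ generates a $C_0$-semigroup.
\item $iH$ generates a $C_0$-group.
\item The boundary conditions are quasi-sectorial and \eqref{K} holds.
\item The boundary conditions are quasi-sectorial and $H_\infty$ is similar to a self-adjoint operator.
\end{enumerate}
\end{theorem}

\begin{theorem}[Similarity on finite metric graphs]\label{thm:similar}
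For a Laplacian $H=-\Delta(A,B)$ on a finite metric graph the following are equivalent.
\begin{enumerate}[(a)]
\item $H$ is similar to a self-adjoint operator.
\item $\sup_{z\notin\IR}|\Im z|\,\norm{R(z)}<\infty$.
\item The $d\times d$ matrices $Z$, $W$ of Section~\ref{sec:lap} satisfy
\[
\sup_{\eta>0,\ \xi\ne0}\ \frac{|\xi|\eta}{|k|}\,\big\|W(k)Z(k)^{-1}(A-ikB)W(k)\big\|<\infty .
\]
\end{enumerate}
\end{theorem}

The proofs are given in Subsection~\ref{sub:proofs}.

\begin{remarks}
(a) On a star graph $T=0$ and $Y=1$, so \eqref{K} is automatic. There the Schr\"odinger equation is well-posed for exactly the same boundary conditions as the heat equation.

(b) On a star graph, condition (c) of Theorem~\ref{thm:similar} reads $|\xi|\norm{\fS(k)}\lesssim|k|$. This means that $\fS$ is bounded at infinity and that its poles in the closed upper half-plane are simple and lie on $i(0,\infty)$. Expressed in terms of $L$, this is \cite[Theorem 5.1]{Hus}.
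\end{remarks}

\subsection{Geometry of a graph and well-posedness}
Let $\Lambda_a=\{\nu\in\IZ^\cI\colon\langle\nu,a\rangle=0\}$. By Kronecker's theorem, the closure of $\{e^{i\xi a}\colon\xi\in\IR\}$ is the torus
\[
\IT_a=\{\chi\in\IC^\cI\colon|\chi_j|=1\text{ for all }j,\ \chi^\nu=1\text{ for all }\nu\in\Lambda_a\}.
\]
The next theorem is a counterpart, at the boundary of stability, of the Hale--Silkowski criterion for difference equations and of its extension to rationally dependent delays, cf.\ \cite{CMS}.

\begin{theorem}[Dependence on the edge lengths]\label{thm:lengths}
Fix quasi-sectorial boundary conditions, and let $a,b\in(0,\infty)^\cI$ with $\Lambda_a\subset\Lambda_b$. Then the Schr\"odinger equation is well-posed for the lengths $a$ if and only if
\begin{equation}\label{torus}
\sup_{\chi\in\IT_a,\ \eta>0}\big\|Y(\eta)\big(S-T[\chi e^{-\eta b}]\big)^{-1}Y(\eta)\big\|<\infty .
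\end{equation}
In this case it is also well-posed for the lengths $b$. In particular, well-posedness for one choice of rationally independent lengths implies well-posedness for all lengths.
\end{theorem}

\begin{proof}
Write $F(\zeta)=(S-T[\zeta])^{-1}$. A limit of matrices with uniformly bounded inverses is invertible, with the same bound. Hence \eqref{K} is equivalent to \eqref{torus} for $b=a$. Call $b\in(0,\infty)^\cI$ admissible if $\Lambda_a\subset\Lambda_b$, so that $e^{i\xi b}\in\IT_a$ for all real $\xi$. By Theorem~\ref{thm:group}, and since $\IT_b\subset\IT_a$, it suffices to show the following: if \eqref{torus} holds with bound $C$ for one admissible $b$, then it holds for any other admissible $b'$.

Choose $c>0$ so small that $b''=b'-cb$ has positive entries. Then $b''$ is admissible. Consider the compact sets
\[
K_\eta=e^{-\eta b}K_0,\qquad K_0=\{0\}\cup\{\chi e^{-sb''}\colon\chi\in\IT_a,\ s\ge0\}.
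\]
Let $J$ be the set of all $\eta>0$ such that $F$ exists on $K_\eta$. It is open, and it contains all large $\eta$ because $S$ is invertible.

For $\eta\in J$ and $\chi\in\IT_a$, the function $k\mapsto Y(\eta)F(\chi e^{-\eta b+ikb''})Y(\eta)$ is bounded and holomorphic on the closed upper half-plane. Its norm is at most $C$ on the real axis, and hence everywhere by the Phragm\'en--Lindel\"of principle. So $\norm{Y(\eta)FY(\eta)}\le C$ on $K_\eta$. This bound shows that $J$ is closed in $(0,\infty)$, and thus $J=(0,\infty)$. Finally, $\chi e^{-\eta b'}\in K_{c\eta}$ and $Y(c\eta)\simeq Y(\eta)$.
\end{proof}

\begin{remark}
The space $\Lambda_a^\perp$ is rational and contains $a$, so $b$ can be chosen with positive integer entries. In the variables $\chi$ and $r=e^{-\eta}$, condition \eqref{torus} then says that a semialgebraic function is bounded. Given $\Lambda_a$ and a matrix $S$ with algebraic entries, well-posedness is therefore decidable by the Tarski--Seidenberg theorem.
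\end{remark}

Commensurate lengths can be made equal by inserting vertices of degree two with Kirchhoff conditions, which does not change $H$. Let $P_\cE$ be the orthogonal projection onto $\cK_\cE$.

\begin{corollary}[Equilateral graphs]\label{cor:equi}
Let all internal edges have the same length, let the boundary conditions be quasi-sectorial, and put $U=S\,T(0)$. Then the Schr\"odinger equation is well-posed if and only if the spectral radius of $U$ is at most one and each eigenvalue of modulus one is semisimple, with a Riesz projection $\Pi$ satisfying $P_\cE\Pi=0$ and $\Pi SP_\cE=0$.
\end{corollary}

\begin{proof}
With the scalar $\zeta=e^{ika_1}$ one has $(S-T(k))^{-1}=(1-\zeta U)^{-1}S$. Condition \eqref{K} asks that the entries of this rational function be $O((1-|\zeta|)^{-n/2})$ in the unit disc, where $n\in\{0,1,2\}$ is the number of internal indices of the entry. Equivalently, there are no poles in the open disc, and the poles on the circle are simple and occur only in entries with $n=2$. The residues at these poles are non-zero multiples of the matrices $\Pi S$.
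\end{proof}

\begin{corollary}[Couplings which are admissible in every geometry]\label{cor:universal}
Let boundary conditions be given at one vertex $v$ of degree $n$. The Schr\"odinger equation is well-posed on every finite metric graph which contains this vertex and has self-adjoint conditions at all other vertices if and only if the conditions at $v$ have the form \eqref{PL} with an orthogonal projection $P$.
\end{corollary}

\begin{proof}
Self-adjoint conditions have the form \eqref{PL} with $P$ orthogonal. If the conditions at $v$ have this form too, then $H_\infty$ is self-adjoint, and Theorem~\ref{thm:group} applies.

Conversely, the star graph shows that the conditions at $v$ are quasi-sectorial. Let $S_v=S'|S_v|$ be the polar decomposition of their limit matrix. From
\[
S_v=S_v^{-1}=S'^*\,(S'|S_v|^{-1}S'^*)
\]
and the uniqueness of the polar decomposition one gets $S'=S'^*$. Join $v$ by $n$ edges of length one to a second vertex, and impose there the self-adjoint conditions $(1-S')\underline\psi=0$, $(1+S')\underline\psi'=0$. Then $U^2=S_vS'\oplus S'S_v$ and $S'S_v=|S_v|$. Corollary~\ref{cor:equi} gives $\norm{S_v}\le1$. An involution of norm at most one is unitary, so $S_v=S_v^*$.
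\end{proof}

\begin{example}[$\mathcal{PT}$-symmetric point interaction next to a wall]
Take one external edge and one internal edge, and for $\tau\in[0,\pi/2)$ impose
\[
\psi_e(0)=e^{i\tau}\psi_j(0),\qquad\psi_e'(0)=-e^{-i\tau}\psi_j'(0),\qquad\psi_j(a_j)=0 .
\]
Then $H=H_\infty$ and
\[
U=\begin{bmatrix}0&0&1/\cos\tau\\0&0&-i\tan\tau\\0&-1&0\end{bmatrix}.
\]
The non-zero eigenvalues solve $u^2=i\tan\tau$, and their eigenvectors have a non-zero first component. So $H$ is similar to a self-adjoint operator for $\tau<\pi/4$, while for $\tau\ge\pi/4$ neither $iH$ nor $-iH$ generates a semigroup. This corrects \cite[Example 5.4]{Hus}: for $0<\tau<\pi/4$ the roots computed there lie in the lower half-plane and do not give eigenvalues.
\end{example}

\begin{example}[Arithmetic of the edge lengths]\label{ex:arith}
Take two internal edges with $\theta=a_1/a_2$. Impose $\psi_1(a_1)=\psi_2(a_2)=0$ and one of the quasi-sectorial couplings
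\[
\text{(i)}\quad\psi_1(0)=0,\ \ \psi_2'(0)=\psi_1'(0);\qquad\qquad
\text{(ii)}\quad\psi_1'(0)=0,\ \ \psi_2'(0)=\psi_1(0).
\]
The resolvent is triangular, and its diagonal blocks are resolvents of self-adjoint operators. Let $\Sigma_1,\Sigma_2$ be the sets of positive square roots of their eigenvalues. Up to sign, the off-diagonal block has the kernel
\[
\frac{\sin k(a_2-x)\,\sin k(a_1-y)}{k\cos(ka_2)\sin(ka_1)}\quad\text{in (i)},\qquad
\frac{\sin k(a_2-x)\,\sin k(a_1-y)}{k^2\cos(ka_2)\cos(ka_1)}\quad\text{in (ii)}.
\]
Put $n=1$ in (i), $n=2$ in (ii), and $d_l=\dist(|\xi|,\Sigma_l)$. For $\eta\le1\le|\xi|$ this block has norm $\simeq|k|^{-n}(\eta+d_1)^{-1}(\eta+d_2)^{-1}$, and for $\eta\ge1$ its norm is $\lesssim1/(|k|\eta)$. On bounded sets its poles are real, and they are simple if $\Sigma_1\cap\Sigma_2=\emptyset$. By Theorem~\ref{thm:similar}, $H$ is thus similar to a self-adjoint operator if and only if
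\[
\inf\{\kappa_1^{n-1}|\kappa_1-\kappa_2|\colon\kappa_1\in\Sigma_1,\ \kappa_2\in\Sigma_2\}>0 .
\]

In (i) one has $H=H_\infty$. So the Schr\"odinger equation is well-posed exactly if $\theta$ is rational with an odd numerator in lowest terms. For irrational $\theta$ it is ill-posed, although the eigenvalues are real and algebraically simple and the eigenfunctions are complete.

In (ii) the equation is always well-posed, and $H$ is similar to a self-adjoint operator exactly if $\inf\{q|q\theta-p|\colon p,q\in\mathbb N\text{ odd}\}>0$. This holds for $\theta=\sqrt2$ and fails for $\theta=\sum_{l\ge1}3^{-l!}$. So Theorem~\ref{thm:lengths} has no analogue for similarity.
\end{example}

\begin{example}[Well-posedness is hard to decide]\label{ex:mu}
Let $Q\in\IC^{n\times n}$. Attach $n$ external edges and $n$ internal edges of rationally independent lengths to one vertex, and impose Neumann conditions at the far ends. At the central vertex take the conditions \eqref{PL} with $L=0$ which belong to the involution
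\[
\begin{bmatrix}-Q&1-Q^2\\1&Q\end{bmatrix}\quad\text{on }\cK_\cE\oplus\cK_\cI^- .
\]
Solving $(S-T[\zeta])\alpha=\beta$ leads to $(1-Q\zeta^2)\alpha^-=\beta_\cE+Q\beta^-+Q\zeta\beta^+$, and the other components of $\alpha$ are then explicit.

With $b=(1,\dots,1)$, condition \eqref{torus} requires $\norm{(1-r^2Q\chi)^{-1}}\lesssim(1-r)^{-1/2}$ for $0<r<1$ and all diagonal unitary matrices $\chi$. This excludes eigenvalues of $Q\chi$ of modulus $\ge1$. Conversely, if there are no such eigenvalues, then the inverses are uniformly bounded and \eqref{torus} holds. So the equation is well-posed if and only if every $Q\chi$ has spectral radius less than one, that is, if and only if the structured singular value of $Q$ is less than one.

Deciding this is NP-hard, as shown by Toker and \"Ozbay \cite{TO}. A short reduction from the partition problem is as follows. Given integers $s_1,\dots,s_l$, let $m=2l+1$. Let $\Pi$ be the orthogonal projection in $\IC^m$ onto the space defined by $z_0+z_j+z_j'=0$ for $1\le j\le l$ and $\sum_js_j(z_j-z_j')=0$. This space contains a vector with unimodular entries exactly if $\sum_j\pm s_j=0$ for some choice of signs. Let $\Omega$ have all entries equal to $1/m$, and put $Q=\left[\begin{smallmatrix}0&\Pi\\\Omega&0\end{smallmatrix}\right]$. For $\chi=(w,z)$ the squared spectral radius of $Q\chi$ is $|w^T\Pi z|/m\le1$. The value $1$ is attained exactly if such signs exist.
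\end{example}

\subsection{Proofs of Theorems~\ref{thm:group} and~\ref{thm:similar}}\label{sub:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:similar}]
The implication from (a) to (b) follows from the spectral theorem. Since $|\Im z|=2|\xi|\eta$, the equivalence of (b) and (c) follows from \eqref{free} and \eqref{norm}.

Assume (b). Then both $H$ and $\overline H$ satisfy \eqref{kreiss} with $\omega=0$. By Theorem~\ref{thm:kreiss}, $-iH$ and $iH$ generate bounded semigroups, and hence a bounded group. By the theorem of Sz.-Nagy \cite{SzN}, a bounded $C_0$-group on a Hilbert space is similar to a unitary group. Stone's theorem now gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
It is clear that (b) implies (a).

\emph{(a) implies (c).} Passing to $\overline H$ preserves quasi-sectoriality and replaces $S$ by $\overline S$. It also preserves \eqref{K}, because $\overline S-T(k)=\overline{S-T(-\overline k)}$. So one may assume that $-iH$ is the generator. Then \eqref{kreiss} holds for some $\omega\ge0$, and the boundary conditions are quasi-sectorial by Lemma~\ref{lem:qs}.

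Fix $k$ with $\eta=\Im k>0$. Choose $\xi_n\to+\infty$ with $e^{i\xi_na_j}\to1$ for all $j\in\cI$, and put $k_n=k+\xi_n$. Then $\Im k_n^2\to\infty$. By \eqref{free}, \eqref{norm} and \eqref{weights}, one has for large $n$
\[
\norm{Y(\eta)M(k_n)Y(\eta)}\le C\frac{\eta|k_n|}{\Im k_n^2-\omega}\longrightarrow\frac C2 ,
\]
where $C$ does not depend on $k$. By \eqref{Minv}, $M(k_n)^{-1}\to S-T(k)$. Hence $S-T(k)$ is invertible, and \eqref{K} holds with the bound $C/2$.

\emph{(c) implies (b).} Let $|\Im k^2|>\omega$, where $\omega$ is large. Then $|k|\ge\sqrt\omega$ and $|k|\eta\ge\omega/2$. Since $\norm{Y(\eta)^{-1}}^2\le1+1/\eta$, formula \eqref{Minv} gives
\[
\norm{Y^{-1}(\fS(-k)-S)Y^{-1}}\lesssim\frac1{|k|}+\frac1{|k|\eta}\le\frac1{\sqrt\omega}+\frac2\omega .
\]
By \eqref{K}, the matrix $Y^{-1}(S-T(k))Y^{-1}$ has a uniformly bounded inverse. If $\omega$ is large enough, the Neumann series therefore shows that $Z(k)$ is invertible and that $\norm{YM(k)Y}\lesssim1$. Now \eqref{free}, \eqref{norm} and \eqref{weights} yield
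\begin{equation}\label{last}
\norm{R(k^2)}\lesssim\frac1{|\Im k^2|}+\frac1{|k|\eta}\lesssim\frac1{|\Im k^2|}
\end{equation}
for $|\Im k^2|>\omega$. Theorem~\ref{thm:kreiss}, applied to $H$ and to $\overline H$, shows that both $-iH$ and $iH$ generate $C_0$-semigroups.

\emph{(c) and (d) are equivalent.} For $H_\infty$ one has $M(k)=(S-T(k))^{-1}$. So \eqref{K} gives \eqref{last} for the resolvent of $H_\infty$ at all non-real $k^2$, and (d) follows from Theorem~\ref{thm:similar}. Conversely, if (d) holds, then $iH_\infty$ generates a group. The implication from (a) to (c), applied to $H_\infty$, then gives \eqref{K}.
\end{proof}

\end{document}
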